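\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Convexity and 4G Theorem]{Convexity and 4G Theorem for the inverse Gaussian subordinator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 4G inequality replaces the 3G inequality when a Schr\"odinger perturbation has to be compared with a majorant of the original transition density. For the $1/2$-stable and inverse Gaussian subordinators it was deduced by Bogdan, Butko and Szczypkowski from the optimal 4G Theorem for the Gaussian kernel in dimension three. We prove it directly, from one algebraic identity and the inequality of arithmetic and geometric means. The proof gives a smaller constant, which is elementary and, in a range of the parameters, optimal.
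\end{abstract}

\maketitle

\section{Introduction and Preliminaries}\label{sec:intro}

A Schr\"odinger perturbation of a transition density $p$ is a series of integrals of products of $p$ and a potential $q$. To estimate the series one needs to separate the two singularities of the product $p(s,x,u,z)p(u,z,t,y)$. For kernels with power decay this is done by the 3G inequality. For kernels with exponential decay 3G may fail, and the 4G inequality achieves the separation at the price of dilating the kernels.

The Gaussian 4G inequality goes back to Zhang. As explained in \cite[Section~3]{BS}, the proof of \cite[(4.4)]{Z} yields it with a rough constant, and Riahi \cite[Lemma~3.1]{R} has a related estimate in domains. Bogdan and Szczypkowski found the optimal constant \cite[Theorem~1.3]{BS}. Their proof rests on an extremal problem in three variables \cite[Lemma~3.1]{BS}, which is reduced by monotonicity to two boundary cases and then solved by locating critical points. Bogdan, Butko and Szczypkowski \cite[Theorem~2.1]{BBS} obtained 4G for the inverse Gaussian subordinator by expressing its density through the Gaussian kernel of $\RR^3$, with time and space interchanged, and applying the result of \cite{BS}. We are not aware of another proof of their theorem.

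In this note we prove the theorem of \cite{BBS} without the Gaussian kernel and without the extremal problem. The inequality involves two exponents, $A$ and $B$. The first is a square, and so is a suitable weighted mean of the two. Therefore it suffices to take a geometric mean with the same weights. The proof uses no result of the papers cited above, but three of its ingredients have counterparts there. The square $A$ appears in the proof of \cite[Lemma~3.1]{BS}. Our weight $1-w$ appears, in other variables, as a coefficient in the optimal constant of \cite{BS}. The two fractions of time in \eqref{eq:main} appear, under a maximum, in the proof of \cite[Theorem~2.1]{BBS}, where they are then bounded by~$1$.

The remainder of this section fixes the notation. In Section~\ref{sec:4G} we prove the 4G inequality, discuss its constant and estimate Schr\"odinger perturbations. In Section~\ref{sec:app}, which is not needed for the main result, we apply the same identity to the Gaussian kernel.

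Let $\lambda\ge0$ and $\delta>0$. For $c>0$, $s<t$ and $x<y$ we define
\begin{equation}\label{eq:rho}
\rho_c(s,x,t,y)=\delta\sqrt{\frac{c}{4\pi}}\;\frac{t-s}{(y-x)^{3/2}}\,
\exp\left\{-c\,\frac{[\delta(t-s)-2\sqrt\lambda\,(y-x)]^2}{4(y-x)}\right\},
\end{equation}
and we put $\rho_c=0$ for other arguments. Then $\rho_1$ is the transition density of the inverse Gaussian subordinator with parameters $(\delta,\lambda)$, and $\lambda=0$, $\delta=1$ give the $1/2$-stable subordinator. The kernel $\rho_c$ is the dilation of $\rho_1$ used in \cite{BBS}. It is a transition density, too, corresponding to the parameters $(\sqrt c\,\delta,c\lambda)$. We write $\vee$ for maximum and $\wedge$ for minimum.

For a measurable transition density $p$ on $\RR$ and measurable $q\colon\RR\times\RR\to[0,\infty]$, the Schr\"odinger perturbation of $p$ by $q$ is $\tilde p=\sum_{n\ge0}p_n$, where $p_0=p$ and
\[
p_n(s,x,t,y)=\int_s^t\!\int_\RR p(s,x,u,z)q(u,z)p_{n-1}(u,z,t,y)\,dz\,du .
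\]
A function $Q(s,t)\ge0$ is called regular superadditive if it is right-continuous in $s$, left-continuous in $t$, vanishes for $s\ge t$, and $Q(s,u)+Q(u,t)\le Q(s,t)$ for $s<u<t$. The following result \cite[Theorem~1.1]{BS} is used only in Corollary~\ref{cor:pert}. Let $p^*$ be a measurable transition density with $p\le Cp^*$, where $C\ge1$. Let $0\le\eta<1$, let $Q$ be regular superadditive, and assume that
\begin{equation}\label{eq:N}
\int_s^t\!\int_\RR p(s,x,u,z)q(u,z)p^*(u,z,t,y)\,dz\,du\le[\eta+Q(s,t)]\,p^*(s,x,t,y)
\end{equation}
for all $s<t$ and $x,y\in\RR$. Then for $0<\varepsilon<1-\eta$,
\begin{equation}\label{eq:pert}
\tilde p(s,x,t,y)\le p^*(s,x,t,y)\left(\frac{C}{1-\eta-\varepsilon}\right)^{1+Q(s,t)/\varepsilon}.
\end{equation}

\section{4G inequality for the inverse Gaussian subordinator}\label{sec:4G}

We fix $0<a<b$ and denote $\kappa=a/b$ and $\alpha=a/(b-a)$. The theorem of \cite{BBS} states that for all $s<u<t$ and $x<z<y$,
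\begin{equation}\label{eq:4G}
\rho_b(s,x,u,z)\rho_a(u,z,t,y)\le D\,\big[\rho_{b-a}(s,x,u,z)\vee\rho_a(u,z,t,y)\big]\,\rho_a(s,x,t,y),
\end{equation}
where
\begin{equation}\label{eq:D}
D=\left(\frac{e^{L(\alpha)}}{1-\kappa}\right)^{3/2},\qquad
L(\alpha)=\max_{\tau\ge\alpha\vee1/\alpha}\left[\ln(1+\tau)-\frac{\tau-\alpha}{1+\tau}\ln(\alpha\tau)\right].
\end{equation}
We shall replace the maximum of the two kernels by their convex combination, and $D$ by
\[
K=\frac1{(1-\kappa)^2}\vee\frac2\kappa .
\]

\begin{theorem}[4G]\label{thm:4G}
For all $s<u<t$ and $x<z<y$,
\begin{equation}\label{eq:main}
\frac{\rho_b(s,x,u,z)\rho_a(u,z,t,y)}{\rho_a(s,x,t,y)}
\le K\left[\frac{t-u}{t-s}\,\rho_{b-a}(s,x,u,z)+\frac{u-s}{t-s}\,\rho_a(u,z,t,y)\right].
\end{equation}
Furthermore, $K<D$. In particular, \eqref{eq:4G} holds.
\end{theorem}

\begin{proof}
Let
\begin{gather*}
\sigma=\frac{u-s}{t-s},\qquad \theta=\frac{z-x}{y-x},\qquad w=\frac{1-\theta}{1-\kappa},\\
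\xi=\frac{\delta(u-s)-2\sqrt\lambda\,(z-x)}{2\sqrt{y-x}},\qquad
\zeta=\frac{\delta(t-u)-2\sqrt\lambda\,(y-z)}{2\sqrt{y-x}} .
\end{gather*}
The exponents in \eqref{eq:rho} at $(s,x,u,z)$, $(u,z,t,y)$ and $(s,x,t,y)$ are $-c\xi^2/\theta$, $-c\zeta^2/(1-\theta)$ and $-c(\xi+\zeta)^2$, respectively. Hence
\begin{align}
F&:=\frac{\rho_{b-a}(s,x,u,z)\rho_a(s,x,t,y)}{\rho_b(s,x,u,z)\rho_a(u,z,t,y)}
=\frac{(1-\kappa)^2w^{3/2}}{1-\sigma}\,e^{A},\label{eq:F}\\
G&:=\frac{\rho_a(s,x,t,y)}{\rho_b(s,x,u,z)}
=\frac{\kappa^{1/2}\theta^{3/2}}{\sigma}\,e^{B},\label{eq:G}
\end{align}
where
\begin{equation}\label{eq:AB}
A=a\left[\frac{\xi^2}{\theta}+\frac{\zeta^2}{1-\theta}-(\xi+\zeta)^2\right],\qquad
B=a\left[\frac{\xi^2}{\kappa\theta}-(\xi+\zeta)^2\right].
\end{equation}
The inequality \eqref{eq:main} reads $K[(1-\sigma)F+\sigma G]\ge1$. For $0<r<1$ we let
\begin{equation}\label{eq:Delta}
\Delta(r)=\frac{\xi^2}{r}+\frac{\zeta^2}{1-r}-(\xi+\zeta)^2=\frac{[(1-r)\xi-r\zeta]^2}{r(1-r)}\ge0 .
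\end{equation}
Since $w\kappa+(1-w)=\theta$ and $w/(1-\theta)=1/(1-\kappa)$, we have
\begin{equation}\label{eq:key}
A=a\Delta(\theta)\ge0,\qquad wA+(1-w)B=a\Delta(\kappa)\ge0 .
\end{equation}

If $w\ge1$, then already $K(1-\sigma)F\ge w^{3/2}e^A\ge1$. If $w<1$, then $\theta\ge\kappa$ and $\theta\ge1-w$, so $\kappa^{1/2}\theta^{3/2}\ge\kappa(1-w)$. The inequality of arithmetic and geometric means, with weights $w$ and $1-w$, gives
\begin{align*}
K[(1-\sigma)F+\sigma G]&\ge w\cdot w^{1/2}e^A+(1-w)\cdot2e^B\\
&\ge\big(w^w4^{1-w}\big)^{1/2}e^{wA+(1-w)B}\ge1,
\end{align*}
where the last step uses \eqref{eq:key} and $w^w\ge e^{w-1}\ge4^{w-1}$. This proves \eqref{eq:main}.

To compare the constants we take $\tau=\alpha\vee1/\alpha$ in \eqref{eq:D}. The second term in the bracket vanishes, so $e^{L(\alpha)}\ge1+\tau=(1-\kappa)^{-1}\vee\kappa^{-1}$. Since $\kappa(1-\kappa)\le1/4$,
\[
D\ge\frac1{(1-\kappa)^3}\vee\frac1{[\kappa(1-\kappa)]^{3/2}}
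\ge\frac1{(1-\kappa)^3}\vee\frac2{\kappa(1-\kappa)}=\frac{K}{1-\kappa}>K .
\]
A convex combination of two numbers does not exceed their maximum, and \eqref{eq:4G} follows.
\end{proof}

In applications $a$ is usually close to $b$, so that the majorant $\rho_a$ keeps most of the decay of $\rho_b$. For $a\ge b/2$ we have $K=(1-a/b)^{-2}$, whereas $D\ge(1-a/b)^{-3}$. If $\lambda>0$, then no further improvement is possible in this range.

\begin{proposition}\label{prop:opt}
If $\lambda>0$ and $b/2\le a<b$, then $K=(1-a/b)^{-2}$ is the least constant that can replace $D$ in \eqref{eq:4G}.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:4G}, $K$ can replace $D$. Suppose that $K'$ can, too, that is, $K'(F\vee G)\ge1$ for all $s<u<t$ and $x<z<y$. We fix $\sigma\in(0,1)$ and $\theta\in(0,\kappa)$, take $s=x=0$, $u=\sigma$, $t=1$, $z=\theta y$, and let $y\to\infty$. Then
\[
(1-\theta)\xi-\theta\zeta=\frac{\delta(\sigma-\theta)}{2\sqrt y}\to0,\qquad
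\frac By\to\lambda(b\theta-a)<0 .
\]
Thus $A\to0$ and $B\to-\infty$. By \eqref{eq:F} and \eqref{eq:G}, $K'(1-\kappa)^2w^{3/2}\ge1-\sigma$. Letting $\sigma\to0$ and $\theta\to\kappa$, so that $w\to1$, we get $K'\ge(1-\kappa)^{-2}$.
\end{proof}

We do not claim that $K$ is optimal when $\lambda=0$ or $a<b/2$. We now turn to the perturbation $\tilde p$ of $p=\rho_1$ by $q\ge0$.

\begin{corollary}\label{cor:pert}
Let $0<a<b=1$, $0\le\eta<1$, and let $Q$ be regular superadditive. Assume that for all $s<t$ and $x<y$,
\[
K\int_s^t\!\int_x^y\left[\frac{t-u}{t-s}\,\rho_{1-a}(s,x,u,z)+\frac{u-s}{t-s}\,\rho_a(u,z,t,y)\right]q(u,z)\,dz\,du\le\eta+Q(s,t).
\]
Then \eqref{eq:pert} holds with $p^*=\rho_a$ and $C=a^{-1/2}$.
\end{corollary}

\begin{proof}
By \eqref{eq:rho}, $\rho_1\le a^{-1/2}\rho_a$. The integrand in \eqref{eq:N} vanishes unless $x<z<y$, so \eqref{eq:N} follows by multiplying \eqref{eq:main} by $q(u,z)$ and integrating.
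\end{proof}

\section{Appendix}\label{sec:app}

The identity \eqref{eq:key} also explains the form of $L(\alpha)$. For $c>0$, $s<t$ and $x,y\in\RR^d$ let
\[
g_c(s,x,t,y)=[4\pi(t-s)/c]^{-d/2}\exp\{-c|y-x|^2/[4(t-s)]\},
\]
and let $M=[e^{L(\alpha)}/(1-\kappa)]^{d/2}$. The next inequality is due to Bogdan and Szczypkowski \cite[Theorem~1.3]{BS}, who also showed that $M$ is optimal.

\begin{proposition}
For all $s<u<t$ and $x,z,y\in\RR^d$,
\[
g_b(s,x,u,z)g_a(u,z,t,y)\le M\big[g_{b-a}(s,x,u,z)\vee g_a(u,z,t,y)\big]g_a(s,x,t,y).
\]
\end{proposition}

\begin{proof}
This time we let
\[
\theta=\frac{u-s}{t-s},\qquad\tau=\frac{\theta}{1-\theta},\qquad
\xi=\frac{z-x}{2\sqrt{t-s}},\qquad\zeta=\frac{y-z}{2\sqrt{t-s}} .
\]
We define $A$ and $B$ by \eqref{eq:AB}, with squares understood as squared Euclidean norms. Then \eqref{eq:Delta} and \eqref{eq:key} remain valid, with $w=(1-\theta)/(1-\kappa)=(1+\alpha)/(1+\tau)$. With $g$ in place of $\rho$, the quotients defining $F$ and $G$ are
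\[
F=\left(\frac{1-\kappa}{1+\tau}\right)^{d/2}e^A,\qquad
G=\left(\frac{(1-\kappa)\alpha\tau}{1+\tau}\right)^{d/2}e^B,
\]
and we need $F\vee G\ge1/M$. If $\tau\le\alpha\vee1/\alpha$, then $1+\tau\le e^{L(\alpha)}$, hence $F\ge1/M$. Otherwise $0<w<1$ and $1-w=(\tau-\alpha)/(1+\tau)$, so by \eqref{eq:key} and \eqref{eq:D},
\[
F\vee G\ge F^wG^{1-w}\ge\left(\frac{1-\kappa}{1+\tau}\,(\alpha\tau)^{\frac{\tau-\alpha}{1+\tau}}\right)^{d/2}\ge\frac1M .\qedhere
\]
\end{proof}

\end{document}
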